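# A short proof that one of ζ(5), ζ(7), ζ(9), ζ(11) is irrational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Zudilin's theorem using one matrix of divided differences. Its rank is bounded by counting the zeros of a polynomial, its denominators are read off entry by entry, and its minors are bounded by the Schwarz lemma. Apart from basic complex analysis, the only input is the prime number theorem. The only numerical facts needed are $\log 6<1.792$ and $\log 5>1.609$.

## 1. Introduction

The following theorem of Zudilin [11] is the main result (Theorem 1) of his monograph [13].

**Theorem 1.** *At least one of the numbers $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$ is irrational.*

### Known proofs

Zudilin's proof uses hypergeometric linear forms with fourteen tuned parameters. It needs a complex saddle point, and it removes common prime factors by means of a table of about two hundred intervals. It ends with the computed inequality $227.58\ldots>226.24\ldots$. His later elementary argument [15] avoids these tools, but gives only an irrational number among $\zeta(5),\zeta(7),\dots,\zeta(25)$.

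In September 2026 Fauzan [4] proved by Hankel determinants that $\zeta(5)$ itself is irrational. Davidson [3] gave a second proof, and a separate proof for the pair $\zeta(5),\zeta(7)$. These results imply Theorem 1. Their proofs require prime-by-prime estimates for the valuations of determinants, together with logarithmic potential estimates or certified contour estimates.

The preprint [10] claims the statement for $\zeta(5),\zeta(7),\zeta(9)$ by Zudilin's construction. Its parameters lie in a range that Zudilin reports having searched without success [13, end of Chapter 1], so I do not count it as an established proof.

### What is new

The contribution of this paper is a much shorter proof of Theorem 1, which can be checked entirely by hand. It uses no hypergeometric series, saddle point, equilibrium measure or analysis of individual primes, and it quotes no result from the papers above. It does not recover Fauzan's stronger theorem.

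The same argument gives the following.

**Theorem 2.** *For every odd $\nu\ge3$, at least one of $\zeta(\nu+2),\zeta(\nu+4),\dots,\zeta(5\nu-4)$ is irrational.*

Zudilin [12] proved this with $8\nu-1$ in place of $5\nu-4$. Davidson [3] has shorter ranges for $\nu=3,5,7,13$.

### Sources of the ideas

Removing even zeta values by a reflection goes back to Ball and Rivoal [1]. Removing $\zeta(3)$ by starting from cubes corresponds to the double differentiation in [9, 11]. The use of large determinants follows Zudilin [14] and Fauzan [4].

Our rank argument is a finite version of an argument of Fischler, Lai, Sprang and Zudilin [5, §5]: a rational approximation that is too good must solve a difference equation exactly. Minors of nearly full order are also used by Davidson [3].

Matrices of divided differences are due to Löwner [8], and bounding determinants by the Schwarz lemma is the idea of Laurent's interpolation determinants [7]. Playing denominators against the conformal size of a domain is in the tradition of Pólya and of Calegari, Dimitrov and Tang [2].

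## 2. The matrix

Let $n$ be a positive integer, and put
$$N=3n,\qquad S=\{-2n,\dots,2n\},\qquad h=5|S|=20n+5 .$$
Define
$$f(z)=-2\zeta(3)+\sum_{m>N}\left(\frac1{(m-z)^3}+\frac1{(m+z)^3}\right),\qquad K(z,w)=\frac{f(z)-f(w)}{z-w}.$$
The function $f$ is meromorphic, with poles only at the integers of absolute value greater than $N$. The function $K$, with $K(z,z)=f'(z)$, is holomorphic wherever neither variable is a pole of $f$.

Write $[x^i]$ for extraction of a Taylor coefficient, and put $c_e(k)=[x^e]f(k+x)$. Let $M$ be the $h\times h$ matrix with entries
$$M_{(k,i),(l,j)}=[x^iy^j]\,K(k+x,\,l+y),\qquad k,l\in S,\quad 0\le i,j\le4 .$$

**Lemma A.** *The rank of $M$ is at least $h-16$.*

**Lemma B.** *Suppose that $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$ are rational. Then, as $n\to\infty$, all nonzero minors $\Delta$ of $M$ satisfy*
$$|\Delta|\ge e^{-(1.7+o(1))h^2}.$$

**Lemma C.** *For large $n$, all minors $\Delta$ of $M$ of order $h-16$ satisfy*
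$$|\Delta|\le e^{-1.73\,h^2}.$$

**Proof of Theorem 1.** By Lemma A, for every $n$ there is a nonzero minor of order $h-16$. If all four numbers were rational, Lemmas B and C would contradict each other for large $n$. ∎

## 3. Proof of Lemma A

The series for $f(z+1)-f(z)$ telescopes:
$$f(z+1)-f(z)=-\frac1{(z-N)^3}-\frac1{(z+N+1)^3}. \tag{1}$$
The right side is not of the form $\psi(z+1)-\psi(z)$ with $\psi$ a rational function. Indeed, in the partial fraction expansion of such a difference, the coefficients of the terms $(z-\alpha)^{-3}$ have sum $0$. In (1) their sum is $-2$.

Put $\Pi(z)=\prod_{k\in S}(z-k)^5$, a polynomial of degree $h$. For a vector $\gamma=(\gamma_{l,j})\in\mathbb C^h$, let
$$G(z)=\sum_{l,j}\gamma_{l,j}\,[y^j]K(z,l+y)
=\sum_{l,j}\gamma_{l,j}\,\frac{f(z)-\sum_{e=0}^jc_e(l)(z-l)^e}{(z-l)^{j+1}} .$$
Then
$$\Pi G=Pf-Q,$$
where $P$ and $Q$ are polynomials of degree less than $h$ that depend linearly on $\gamma$. Since $P/\Pi=\sum\gamma_{l,j}(z-l)^{-j-1}$, we have $P\ne0$ whenever $\gamma\neq0$.

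The function $G$ is holomorphic near $S$, and $[x^i]G(k+x)=(M\gamma)_{k,i}$ for $k\in S$ and $0\le i\le4$. So if $M\gamma=0$, the function $E=Pf-Q$ vanishes to order at least $10$ at every point of $S$.

Suppose that $\dim\ker M\ge17$. Imposing sixteen linear conditions, we find a nonzero $\gamma\in\ker M$ with $\deg P,\deg Q\le h-9$. Consider
$$\begin{aligned}W(z)&=P(z)E(z+1)-P(z+1)E(z)\\
&=P(z)P(z+1)\bigl(f(z+1)-f(z)\bigr)-P(z)Q(z+1)+P(z+1)Q(z).\end{aligned}$$
By the second line and (1), the product $(z-N)^3(z+N+1)^3W(z)$ is a polynomial of degree at most $2(h-9)+6=2h-12$. By the first line, it vanishes to order at least $10$ at each of $-2n,\dots,2n-1$. This gives $40n=2h-10$ zeros, so $W=0$.

Dividing by $P(z)P(z+1)$, we get $f(z+1)-f(z)=\psi(z+1)-\psi(z)$ with $\psi=Q/P$. We have seen that this is impossible. ∎

## 4. Proof of Lemma B

Let $q$ be a common denominator of the four zeta values. Put
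$$d_m=\operatorname{lcm}(1,\dots,m),\qquad D_k=d_{N+|k|},\qquad D=d_{5n}.$$
For $k\in S$ we have $D_k\mid D$. For distinct $k,l\in S$ we have $|k-l|\le N+|k|$ and $|k-l|\le N+|l|$, so $k-l$ divides both $D_k$ and $D_l$.

Expanding the series for $f$ gives, for $e\ge1$,
$$c_e(k)=\binom{e+2}{2}\left(\bigl(1+(-1)^e\bigr)\zeta(e+3)-\sum_{m=1}^{N-k}\frac1{m^{e+3}}-(-1)^e\sum_{m=1}^{N+k}\frac1{m^{e+3}}\right). \tag{2}$$
For $e=0$ the same formula holds without the zeta term, which is cancelled by the constant $-2\zeta(3)$. Thus for $e\le9$ the only zeta values that occur are $\zeta(5),\zeta(7),\zeta(9),\zeta(11)$, and
$$qD_k^{\,e+3}c_e(k)\in\mathbb Z\qquad(k\in S,\ 0\le e\le9). \tag{3}$$

We claim that
$$qD^2\,D_k^{\,i+1}D_l^{\,j+1}\,M_{(k,i),(l,j)}\in\mathbb Z. \tag{4}$$
If $k=l$, the entry equals $c_{i+j+1}(k)$, and (4) follows from (3).

If $k\ne l$, then $D_k^iD_l^jM_{(k,i),(l,j)}$ is the coefficient of $x^iy^j$ in
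$$K(k+D_kx,\,l+D_ly)=\left(\frac{f(k+D_kx)}{k-l}-\frac{f(l+D_ly)}{k-l}\right)\left(1+\frac{D_kx-D_ly}{k-l}\right)^{-1}.$$
The second factor lies in $\mathbb Z[[x,y]]$. By (3), the coefficients of degree at most $4$ of the two series in the first factor have denominators dividing $q(k-l)D_k^3$ and $q(k-l)D_l^3$ respectively. Both numbers divide $qD^2D_kD_l$. This proves (4).

So $M$ becomes an integer matrix when we multiply each row $(k,i)$ by $qD^2D_k^{i+1}$ and each column $(l,j)$ by $D_l^{j+1}$. Since $1+2+3+4+5=15$, every minor of $M$ becomes an integer on multiplication by
$$T=(qD^2)^h\prod_{k\in S}D_k^{30}.$$
The prime number theorem [6, Chapter XXII] says that $\log d_m=m+o(m)$. Also $\sum_{k\in S}(N+|k|)=16n^2+5n$. Therefore
$$\log T=\bigl(2\cdot5\cdot20+30\cdot16+o(1)\bigr)n^2=(680+o(1))n^2=(1.7+o(1))h^2 .$$
A nonzero minor has absolute value at least $1/T$. ∎

## 5. Proof of Lemma C

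Put $r=h-16$. Let $\Delta$ have rows $(k_a,i_a)$ and columns $(l_b,j_b)$, where $1\le a,b\le r$. Then $\Delta$ is the coefficient of $\prod_a x_a^{i_a}\prod_b y_b^{j_b}$ in $\det\bigl(K(k_a+x_a,l_b+y_b)\bigr)$. Cauchy's inequality gives
$$|\Delta|\le\max_{|x_a|=|y_b|=1}\Bigl|\det\bigl(K(k_a+x_a,\,l_b+y_b)\bigr)_{a,b}\Bigr|. \tag{5}$$

**Step 1: a conformal map.** The function $\varphi(s)=6s/(1+s^2)$ maps the unit disc conformally onto
$$\Omega=\mathbb C\setminus\bigl((-\infty,-3]\cup[3,\infty)\bigr),$$
and maps $(-1,1)$ onto $(-3,3)$. Let $\sigma$ be its inverse. Define
$$\rho_R(s,t)=\frac{R\,|s-t|}{|R^2-s\bar t|}\quad(|s|,|t|<R\le1),\qquad
g(u,v)=\frac{3|u-v|}{2\sqrt{(9-u^2)(9-v^2)}}\quad(u,v\in[-2,2]).$$
For $s=\sigma(u)$ and $t=\sigma(v)$, substitution gives
$$g(u,v)=\frac{|s-t|(1-st)}{(1-s^2)(1-t^2)}\ge\frac{|s-t|}{1-st}=\rho_1(s,t), \tag{6}$$
because $(1-s^2)(1-t^2)=(1-st)^2-(s-t)^2$.

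The mean of $\log|u-v|$ over $[-2,2]^2$ is $\log4-\frac32$. The mean of $\log(9-u^2)$ over $[-2,2]$ is $\frac12\int_1^5\log x\,dx=\frac52\log5-2$. Hence the mean of $\log g$ over $[-2,2]^2$ is
$$\tfrac12+\log6-\tfrac52\log5<0.5+1.792-2.5\cdot1.609<-1.73 .$$
By monotone convergence, we can fix $\varepsilon>0$ such that the continuous function $L=\log(g+\varepsilon)$ has mean $\lambda<-1.73$.

By (6) and uniform continuity, we can next fix $R<1$ and $\delta>0$ with the following property. If $u,v\in[-2,2]$ and $u',v'\in\mathbb C$ satisfy $|u'-u|\le\delta$ and $|v'-v|\le\delta$, then $u',v'\in\Omega$ and
$$|\sigma(u')|,\,|\sigma(v')|<R,\qquad \rho_R\bigl(\sigma(u'),\sigma(v')\bigr)\le g(u,v)+\varepsilon. \tag{7}$$
None of these choices depends on $n$.

**Step 2: the Schwarz lemma.** Let $U$ be the closed disc $|s|\le R$. Since $\varphi(U)$ is a compact subset of $\Omega$, there is $\eta>0$ such that $|\xi\pm u|\ge \eta\xi$ for all real $\xi\ge3$ and all $u\in\varphi(U)$. Thus $|m\pm n\varphi(s)|\ge \eta m$ for $m>N$ and $s\in U$. Applying the identity
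$$\frac{A^{-3}-B^{-3}}{B-A}=\frac1{A^3B}+\frac1{A^2B^2}+\frac1{AB^3}$$
to each term of the series for $K$, we obtain
$$|K(n\varphi(s),n\varphi(t))|\le C:=6\eta^{-4}\zeta(4)\qquad(s,t\in U).$$
Consequently the function
$$F(s_1,\dots,s_r;t_1,\dots,t_r)=\det\bigl(K(n\varphi(s_a),n\varphi(t_b))\bigr)_{a,b}$$
is holomorphic near $U^{2r}$ and bounded by $r!\,C^r$ on $U^{2r}$. It vanishes when two of the $s_a$, or two of the $t_b$, coincide.

We claim that in the interior of $U^{2r}$,
$$|F|\le r!\,C^r\prod_{a<b}\rho_R(s_a,s_b)\,\rho_R(t_a,t_b). \tag{8}$$
We may assume that the $s_a$ are distinct and that the $t_b$ are distinct. As a function of $s_r$, the determinant vanishes at $s_1,\dots,s_{r-1}$. Divide it by
$$\prod_{a<r}\frac{R(s_r-s_a)}{R^2-\bar s_as_r},$$
which has modulus $1$ when $|s_r|=R$. The maximum principle gives a point $s_r^*\in U$ such that
$$|F(s_1,\dots,s_r;\,\mathbf t)|\le|F(s_1,\dots,s_{r-1},s_r^*;\,\mathbf t)|\prod_{a<r}\rho_R(s_a,s_r),$$
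where $\mathbf t=(t_1,\dots,t_r)$. Repeat this with the variable $s_{r-1}$ and the zeros $s_1,\dots,s_{r-2}$, and so on down to $s_2$. Then do the same with $t_r,\dots,t_2$. The value of $F$ that remains is at most $r!\,C^r$ in modulus, which proves (8).

**Step 3: a Riemann sum.** Let $n\ge1/\delta$. Apply (8) with $s_a=\sigma\bigl((k_a+x_a)/n\bigr)$ and $t_b=\sigma\bigl((l_b+y_b)/n\bigr)$. By (5) and (7),
$$|\Delta|\le r!\,C^r\exp\left(\sum_{a<b}L\Bigl(\frac{k_a}n,\frac{k_b}n\Bigr)+\sum_{a<b}L\Bigl(\frac{l_a}n,\frac{l_b}n\Bigr)\right).$$
Each of the lists $(k_a)$ and $(l_b)$ consists of five copies of $S$ with sixteen entries deleted. The function $L$ is continuous and symmetric on $[-2,2]^2$. So each of the two sums equals
$$\frac{25}2\sum_{k,l\in S}L\Bigl(\frac kn,\frac ln\Bigr)+O(n)=\Bigl(\frac\lambda2+o(1)\Bigr)h^2,$$
uniformly in the choice of the minor. Since $\log(r!\,C^r)=O(h\log h)$, we conclude that $|\Delta|\le e^{(\lambda+o(1))h^2}$. As $\lambda<-1.73$, the lemma follows. ∎

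This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Fix an odd $\nu\ge3$ and put $\mu=2\nu-1$. Keep $N$ and $S$, and take
$$f(z)=-2\zeta(\nu)+\sum_{m>N}\bigl((m-z)^{-\nu}+(m+z)^{-\nu}\bigr).$$
Define $M$ as before, with $0\le i,j<\mu$. It has order $h=\mu(4n+1)$. The three lemmas change as follows.

*Rank.* Since $\nu$ is odd, (1) holds with exponent $\nu$. The coefficients of the terms $(z-\alpha)^{-\nu}$ again have sum $-2$, so there is no rational solution. Take $\Pi=\prod_{k\in S}(z-k)^\mu$. If $\dim\ker M>2(\mu+\nu)$, we can arrange that $\deg P,\deg Q\le h-\mu-\nu-1$. Then $(z-N)^\nu(z+N+1)^\nu W(z)$ has degree at most $2h-2\mu-2$ and at least $8\mu n=2h-2\mu$ zeros. This gives the same contradiction, so $\operatorname{rank}M\ge h-2(\mu+\nu)$.

*Denominators.* Formula (2) holds with $\binom{e+\nu-1}{e}$ in place of $\binom{e+2}2$ and with $e+\nu$ in place of $e+3$. For $e\le2\mu-1$ it involves only $\zeta(\nu+2),\zeta(\nu+4),\dots,\zeta(5\nu-4)$. If these are rational, the proof of (4) goes through with $D^{\nu-1}$ in place of $D^2$. So we may take $T=(qD^{\nu-1})^h\prod_{k\in S}D_k^{\mu(\mu+1)}$, and
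$$\lim_{n\to\infty}\frac{\log T}{h^2}=\frac{20\mu(\nu-1)+16\mu(\mu+1)}{16\mu^2}=1+\frac{5\nu-1}{8\nu-4}\le1.7 .$$

*Size.* Section 5 applies with $r=h-2(\mu+\nu)$, with $\mu$ copies of $S$, and with $C=2\nu\,\eta^{-\nu-1}\zeta(\nu+1)$. It again gives $|\Delta|\le e^{-1.73h^2}$ for large $n$.

For a nonzero minor of order $r$, this contradicts $|\Delta|\ge1/T$. ∎
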